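\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\N{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\fh{\mathfrak{h}}
\newcommand\cF{\mathcal{F}}
\newcommand\id{\mathrm{Id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Fock spaces of twisted Heisenberg doubles]{A short proof of the Stone--von Neumann theorem for twisted Heisenberg doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the Stone--von Neumann type theorem of Rosso and Savage, based on the fact that the left regular action is unitriangular in a pair of dual bases.  We find the exact condition under which the classification of submodules in that theorem holds, and we show that the twisted Heisenberg double is unchanged by arbitrary shifts of the two coproducts.  We end with the integral Weyl algebra, which shows that the condition is not automatic.
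\end{abstract}

\maketitle
\thispagestyle{empty}

\tableofcontents

%
\section{Introduction}
%

The \emph{twisted Heisenberg double} is an algebra $\fh = H^+ \# H^-$ attached by Rosso and Savage~\cite{RS15} to a compatible dual pair $(H^+,H^-)$ of twisted Hopf algebras over a commutative ring $\kk$.  It acts on the \emph{Fock space} $H^+$, much as the Weyl algebra acts on polynomials.  Their Stone--von Neumann type theorem \cite[Th.~4.3]{RS15} says that the submodules of Fock space come from ideals of $\kk$, that it is an induced module, that it is the only module generated by a lowest weight vacuum vector, and that it is faithful.  The first three assertions are made, more generally, for the action of $X^+ \# H^-$ on an invariant subalgebra $X^+ \subseteq H^+$.  The proof is that of the untwisted case, due to Savage and Yacobi \cite[Th.~2.11]{SY15}.

In this paper we derive the theorem from one identity.  List a homogeneous basis $e_0,e_1,\dotsc$ of $H^+$ by increasing total degree, and let $f_0,f_1,\dotsc$ be the dual basis of $H^-$.  Writing $x^*$ for the action of $x \in H^-$ on $H^+$, we have
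\[
  f_i^*(e_j) = \delta_{ij} \quad \text{for } i \ge j.
\]
The columns of this unitriangular matrix give faithfulness.  Its rows give the submodules and the uniqueness statement (Theorem~\ref{theo:Fock}).

This shortens the earlier argument in two places.  First, the classification of submodules in \cite{SY15,RS15} strips homogeneous components from an element, chooses a basis of $H^+$ adapted to $X^+$ in the leading degree, and builds from it an element of $X^+ \# H^-$ acting as the identity in that degree.  We apply a single operator $f_n^*$, and use neither a basis nor a grading of $X^+$.  Second, to see that Fock space is a representation at all, Rosso and Savage compute the twisting of $H^-$ and then carry it back across the pairing (see \cite[Lem.~2.8, Lem.~3.2, Cor.~3.5]{RS15}).  We replace these computations by one expansion of $\Delta(ab)$ in $H^+$ (Proposition~\ref{prop:rho}).  As a further consequence, we obtain the invariance of $\fh$ under shifts of the coproducts \cite[Th.~5.4]{RS15}, without the assumption that the two shifts agree (Theorem~\ref{theo:shift}).

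One of the four assertions needs a correction.  As printed in \cite{SY15,RS15}, the classification of submodules of $X^+$ is false over $\Z$; see Section~\ref{sec:Weyl}.  The choice of an adapted basis tacitly assumes that $X^+$ is a direct summand of $H^+$.  We prove that the classification holds if and only if $X^+ \cap IH^+ = IX^+$ for all ideals $I$ of $\kk$.  This covers all direct summands, and in particular the cases where $X^+ = H^+$ or $\kk$ is a field.  The other three assertions are proved as stated, with no added hypothesis.

The closest earlier work is \cite{SY15}.  The idea of applying a dual basis vector to an extreme term comes from there, and our proof of faithfulness is theirs in different notation.  Deducing associativity from faithfulness is proposed in \cite[Rem.~3.7]{RS15}, and the identification of Fock space with an induced module is standard.  Over a field, there are related results for $q$-boson algebras by Kashiwara~\cite{Kas91} and Nakashima~\cite{Nak04}, and for Nichols algebras by Masuoka~\cite{Mas09}.  The last two papers describe all integrable modules by means of an extremal projector in a completion.  None of these results is used below.

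\subsection*{Notation}

Throughout, $\kk$ is a commutative unital ring, $q \in \kk^\times$, and $\Lambda = \N^r$, where $\N = \{0,1,2,\dotsc\}$.  Unadorned tensor products and endomorphisms are over $\kk$.  The degree of a homogeneous element $a$ is $|a| \in \Lambda$, and its \emph{total degree} is the sum of the coordinates of $|a|$.  Formulas involving degrees are written for homogeneous elements and extended linearly.  For a biadditive map $\zeta \colon \Lambda \times \Lambda \to \Z$, we put $\zeta^T(\lambda,\mu) = \zeta(\mu,\lambda)$, and we extend $\zeta$ to $\Z^r \times \Z^r$.  Statement numbers in \cite{SY15,RS15} refer to the arXiv versions.

%
\section{Dual pairs of twisted Hopf algebras} \label{sec:dual}
%

We begin with the definitions of \cite[\S\S2--3]{RS15} that we need.  Coproducts are written $\Delta(a) = \sum_{(a)} a_1 \otimes a_2$, with $a_1$ and $a_2$ homogeneous.  Let $\chi = (\chi',\chi'')$ and $\gamma = (\gamma',\gamma'')$ be pairs of biadditive maps $\Lambda \times \Lambda \to \Z$.

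\begin{defin}[Twisted Hopf algebra]
  Let $H = \bigoplus_{\lambda \in \Lambda} H_\lambda$ be both a graded algebra and a graded coalgebra, with unit $\eta$ and counit $\varepsilon$.  Assume that each $H_\lambda$ is free of finite rank and that $H_0 = \kk 1$, which we identify with $\kk$.  We call $H$ a \emph{$(q,\chi)$-Hopf algebra} if $\Delta(1) = 1 \otimes 1$ and
  \begin{equation} \label{eq:Delta-ab}
    \Delta(ab) = \sum_{(a),(b)} q^{\chi'(|a_2|,|b_1|) + \chi''(|a_1|,|b_2|)} a_1 b_1 \otimes a_2 b_2,\quad a,b \in H.
  \end{equation}
\end{defin}

There is no need to postulate an antipode, since Takeuchi's convolution series $\sum_{n \ge 0} (\eta\varepsilon - \id)^{*n}$ is finite on each $H_\lambda$ and is a convolution inverse of $\id$ (see~\cite{Tak71}).

\begin{defin}[Compatible dual pair]
  Let $H^+$ be a $(q,\chi)$-Hopf algebra and $H^-$ a twisted Hopf algebra.  They form a \emph{$(q,\gamma)$-dual pair} when they are equipped with a bilinear form $\langle -,- \rangle \colon H^- \times H^+ \to \kk$ that is perfect in each degree, makes distinct degrees orthogonal, and satisfies $\langle 1,a \rangle = \varepsilon(a)$, $\langle x,1 \rangle = \varepsilon(x)$, and
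  \begin{align}
    \langle xy, a \rangle &= q^{\gamma'(|x|,|y|)} \sum_{(a)} \langle x,a_1 \rangle \langle y,a_2 \rangle, \label{eq:pair1} \\
    \langle x, ab \rangle &= q^{\gamma''(|a|,|b|)} \sum_{(x)} \langle x_1,a \rangle \langle x_2,b \rangle, \label{eq:pair2}
  \end{align}
  for $x,y \in H^-$ and $a,b \in H^+$.  The pair is \emph{compatible} if $\chi' = -(\gamma')^T$.
\end{defin}

We fix a compatible dual pair from now on.  Since $H^+$ has finite rank in each total degree, it has a finite or infinite homogeneous basis $e_0 = 1, e_1, e_2, \dotsc$ whose total degrees weakly increase.  Let $f_0 = 1, f_1, f_2, \dotsc$ be the dual basis of $H^-$, so that $|f_i| = |e_i|$ and $\langle f_i, e_j \rangle = \delta_{ij}$.

%
\section{The twisted Heisenberg double} \label{sec:double}
%

For $x \in H^-$, define $x^* \in \End H^+$ by
\begin{equation} \label{eq:action}
  x^*(a) = \sum_{(a)} q^{\gamma'(|a_1|,|a_2|)} \langle x,a_2 \rangle a_1.
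\end{equation}
In this notation, \eqref{eq:pair1} reads
\begin{equation} \label{eq:adjoint}
  \langle y, x^*(a) \rangle = \langle yx, a \rangle,\quad x,y \in H^-,\ a \in H^+.
\end{equation}
So $x^*$ is the adjoint of right multiplication by $x$, and therefore $1^* = \id$ and $(xy)^* = x^* y^*$.  This is the \emph{left regular action}, denoted ${}^R x^*$ in~\cite{RS15}.

\begin{lem} \label{lem:triangular}
  If $i \ge j$, then $f_i^*(e_j) = \delta_{ij}$.
\end{lem}

\begin{proof}
  For homogeneous $y \in H^-$, consider $\langle y, f_i^*(e_j) \rangle = \langle y f_i, e_j \rangle$.  It equals $\delta_{ij}$ when $y = 1$.  It vanishes when $|y| \ne 0$, since $y f_i$ then lies in larger total degree than $e_j$.
\end{proof}

\begin{defin}[Twisted Heisenberg double, {\cite[Def.~3.6]{RS15}}]
  Put $\xi'' = \chi'' + \gamma' - \gamma''$.  The \emph{twisted Heisenberg double} $\fh = \fh(H^+,H^-)$ is the $\kk$-module $H^+ \otimes H^-$, with pure tensors written $a \# x$, under the product
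  \begin{equation} \label{eq:product}
    (a \# x)(b \# y) = \sum_{(x)} q^{\gamma''(|b|,|x_2|) + \xi''(|b|-|x_1|,|x_2|)} a\, x_1^*(b) \# x_2 y.
  \end{equation}
\end{defin}

\begin{prop} \label{prop:rho}
  The linear map $\rho \colon \fh \to \End H^+$ given by $\rho(a \# x)(b) = a\, x^*(b)$ is injective and preserves products.
\end{prop}

\begin{proof}
  A nonzero $u \in \fh$ is a finite sum $\sum_{i \ge m} u_i \# f_i$ with $u_i \in H^+$ and $u_m \ne 0$.  By Lemma~\ref{lem:triangular}, $\rho(u)(e_m) = u_m \ne 0$.

  Next, apply~\eqref{eq:action} to a product $ab$, using \eqref{eq:Delta-ab} and~\eqref{eq:pair2}.  This gives
  \[
    x^*(ab) = \sum_{(a),(b),(x)} q^N \langle x_1,a_2 \rangle \langle x_2,b_2 \rangle a_1 b_1,
  \]
  where, since $\chi'(|a_2|,|b_1|)$ cancels $\gamma'(|b_1|,|a_2|)$ by compatibility,
  \begin{align*}
    N &= \gamma'(|a_1|+|b_1|,|a_2|+|b_2|) + \chi'(|a_2|,|b_1|) + \chi''(|a_1|,|b_2|) + \gamma''(|a_2|,|b_2|) \\
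      &= \gamma'(|a_1|,|a_2|) + \gamma'(|b_1|,|b_2|) + \gamma''(|a|,|b_2|) + \xi''(|a_1|,|b_2|).
  \end{align*}
  In a nonzero term we have $|b_2| = |x_2|$ and $|a_1| = |a| - |x_1|$.  Hence, by~\eqref{eq:action},
  \[
    x^*(ab) = \sum_{(x)} q^{\gamma''(|a|,|x_2|) + \xi''(|a|-|x_1|,|x_2|)} x_1^*(a)\, x_2^*(b).
  \]
  For $c \in H^+$, this rule turns $\rho(a \# x)\rho(b \# y)(c) = a\, x^*\big(b\, y^*(c)\big)$ into $\rho\big((a \# x)(b \# y)\big)(c)$.
\end{proof}

Thus $\rho$ identifies $\fh$ with an algebra of operators.  In particular, $\fh$ is associative with unit $1 \# 1$, it contains $H^+ = H^+ \# 1$ and $H^- = 1 \# H^-$ as subalgebras, and $a \# x = ax$.

%
\section{Fock space} \label{sec:Fock}
%

The \emph{Fock space} $\cF$ is $H^+$ with the $\fh$-action $u(b) = \rho(u)(b)$.  Let $X^+$ be a unital subalgebra of $H^+$, invariant under the left regular action, for which
\[
  A = X^+ \# H^- = \bigoplus_i X^+ f_i
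\]
is a subalgebra of $\fh$.  By~\eqref{eq:product}, the last requirement is automatic when $X^+$ is graded, which is the setting of~\cite[\S4]{RS15}, and also when $q=1$, which is the setting of~\cite{SY15}.  The algebra $A$ acts on $X^+$.

\begin{defin}[Vacuum vector]
  A \emph{lowest weight vacuum vector} in an $A$-module is an element $v$ that is killed by $H^-_\lambda$ for every $\lambda \ne 0$ and satisfies $\kk v \cong \kk$.  The second condition means that no nonzero scalar kills $v$.
\end{defin}

For an ideal $I$ of $\kk$, both $IX^+$ and $X^+ \cap IH^+$ are $A$-submodules of $X^+$.  Both meet $\kk$ exactly in $I$, since they lie between $I$ and $IH^+ = \bigoplus_j I e_j$.

\begin{lem} \label{lem:submodule}
  Let $W$ be an $A$-submodule of $X^+$ and let $I = W \cap \kk$.  If $X^+ \cap IH^+ = IX^+$, then $W = IX^+$.
\end{lem}

\begin{proof}
  Since $I \subseteq W$, we have $IX^+ \subseteq W$, so it suffices to show that $W \subseteq IH^+$.  Otherwise, take $w = \sum_j c_j e_j \in W \setminus IH^+$, and let $n$ be the last index with $c_n \notin I$.  By Lemma~\ref{lem:triangular},
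  \[
    f_n^*(w) - c_n = \sum_{j > n} c_j f_n^*(e_j).
  \]
  The left side is in $X^+$ and the right side is in $IH^+$, so both are in $IX^+ \subseteq W$.  As $f_n^*(w) \in W$, we get $c_n \in W \cap \kk = I$, a contradiction.
\end{proof}

\begin{theo} \label{theo:Fock}
  Let $X^+$ and $A = X^+ \# H^-$ be as above.
  \begin{enumerate}
    \item \label{item:sub} The $A$-submodules of $X^+$ are exactly the $IX^+$, with $I$ an ideal of $\kk$, if and only if
      \begin{equation} \label{eq:pure}
        X^+ \cap IH^+ = IX^+ \quad \text{for every ideal } I \text{ of } \kk.
      \end{equation}
      This holds whenever $X^+$ is a direct summand of the $\kk$-module $H^+$, for instance when $X^+ = H^+$ or $\kk$ is a field.

    \item \label{item:ind} Let $\kk^-$ denote $\kk$, with $H^-$ acting through $\varepsilon$.  The $A$-modules $X^+$ and $\Ind_{H^-}^A \kk^- = A \otimes_{H^-} \kk^-$ are isomorphic.

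    \item \label{item:SvN} If an $A$-module $V$ is generated by a lowest weight vacuum vector, then $V \cong X^+$.

    \item \label{item:faithful} The algebra $\fh$ acts faithfully on $\cF$.
  \end{enumerate}
\end{theo}

\begin{proof}
  In part~\eqref{item:sub}, sufficiency is Lemma~\ref{lem:submodule}.  Conversely, if the submodule $X^+ \cap IH^+$ equals $JX^+$ for an ideal $J$, then intersecting with $\kk$ gives $J = I$.  If there is a $\kk$-linear projection $\pi$ of $H^+$ onto $X^+$, then $X^+ \cap IH^+ \subseteq \pi(IH^+) = IX^+$, and so~\eqref{eq:pure} holds.

  Now let $v$ be an element of an $A$-module $V$ that is killed by $H^-_\lambda$ for all $\lambda \ne 0$.  For $u = \sum_i u_i f_i \in A$, with $u_i \in X^+$, we have $uv = u_0 v = u(1) v$.  So the map
  \[
    \varphi \colon X^+ \to V,\quad \varphi(a) = av,
  \]
  has image $Av$, and it is $A$-linear because $u\varphi(a) = (ua)(1)\, v = \varphi(u(a))$.

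  For part~\eqref{item:ind}, take $v = 1 \otimes 1$ in $V = (X^+ \otimes H^-) \otimes_{H^-} \kk^- = X^+ \otimes \kk^-$.  Then $\varphi$ is the bijection $a \mapsto a \otimes 1$.

  For part~\eqref{item:SvN}, take $v$ to be the generating vacuum vector.  Then $\varphi$ is surjective and $\ker \varphi \cap \kk = 0$.  The hypothesis of Lemma~\ref{lem:submodule} always holds for $I = 0$, so $\ker \varphi = 0$.

  Part~\eqref{item:faithful} is the injectivity of $\rho$ in Proposition~\ref{prop:rho}.
\end{proof}

%
\section{Shifting the coproducts} \label{sec:shift}
%

For a biadditive map $\alpha \colon \Lambda \times \Lambda \to \Z$, the \emph{shifted coproduct} of \cite[\S5]{RS15} is
\[
  \Delta_\alpha(a) = \sum_{(a)} q^{\alpha(|a_1|,|a_2|)} a_1 \otimes a_2.
\]
The case $\alpha^+ = \alpha^-$ of the next result is \cite[Th.~5.4]{RS15}.

\begin{theo} \label{theo:shift}
  Let $\alpha^+$ and $\alpha^-$ be biadditive maps, and let $\tilde H^\pm$ be the algebra $H^\pm$ with coproduct $\Delta_{\alpha^\pm}$.  Then $(\tilde H^+, \tilde H^-)$ is a compatible dual pair under the same bilinear form, and the identity map is an algebra isomorphism $\fh(H^+,H^-) \to \fh(\tilde H^+,\tilde H^-)$.
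\end{theo}

\begin{proof}
  A shift by $\alpha$ preserves the counit axiom.  It also preserves coassociativity, since it multiplies the $(\lambda,\mu,\nu)$-component of either iterated coproduct by $q^{\alpha(\lambda,\mu) + \alpha(\lambda,\nu) + \alpha(\mu,\nu)}$.  Expanding $\alpha(|a_1|+|b_1|,|a_2|+|b_2|)$ shows that it adds $(\alpha^T,\alpha)$ to the twisting in~\eqref{eq:Delta-ab}.  Equations \eqref{eq:pair1} and~\eqref{eq:pair2} hold for the shifted pair with $(\gamma' - \alpha^+, \gamma'' - \alpha^-)$ in place of $\gamma$, and $\chi' + (\alpha^+)^T = -(\gamma' - \alpha^+)^T$.  So the shifted pair is a compatible dual pair.

  By~\eqref{eq:adjoint}, the map $\rho$ depends only on the two products and the bilinear form, so it is the same for both pairs.  By Proposition~\ref{prop:rho}, it determines the multiplication of the double.
\end{proof}

%
\section{The integral Weyl algebra} \label{sec:Weyl}
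%

We finish by showing that the classification of submodules can fail, even when $X^+$ is graded with free components.  Take $\kk = \Z$, $\Lambda = \N$, $q = 1$, and $\chi = \gamma = (0,0)$.  Let
\[
  H^+ = \bigoplus_{n \ge 0} \Z\, \frac{t^n}{n!} \subseteq \Q[t],\qquad H^- = \Z[\partial],
\]
with $t$ and $\partial$ primitive of degree one, and let $\langle \partial^m, a \rangle$ be the $m$-th derivative of $a$ at $0$.  Then $e_n = t^n/n!$ and $f_n = \partial^n$ are dual bases.  Equation~\eqref{eq:pair1} follows from $\Delta(e_n) = \sum_{k=0}^n e_k \otimes e_{n-k}$, and~\eqref{eq:pair2} is the Leibniz rule.  So $(H^+,H^-)$ is a compatible dual pair, and $\partial^* = d/dt$.

The graded subalgebra $X^+ = \Z[t]$ is invariant, and $A = X^+ \# H^-$ is the \emph{integral Weyl algebra}, acting on $\Z[t]$ in the usual way.  The ideal $W = (2,t^2)$ of $\Z[t]$ is an $A$-submodule, because
\[
  (2g + t^2 h)' = 2(g' + th) + t^2 h',\quad g,h \in \Z[t].
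\]
If $W = I\,\Z[t]$ for an ideal $I$ of $\Z$, then $t^2 \in W$ forces $I = \Z$, whereas $1 \notin W$.  Hence $W$ is not of this form.

\begin{rem}
  This example reflects the well-known reducibility of the polynomial representation of the Weyl algebra in positive characteristic.  Part~\eqref{item:SvN} of Theorem~\ref{theo:Fock} still applies to it.  In \cite{SY15,RS15} that part is deduced from the classification of submodules, so the argument given there does not cover this case.
\end{rem}

\begin{thebibliography}{Mas09}

\bibitem[Kas91]{Kas91}
M.~Kashiwara.
\newblock On crystal bases of the $q$-analogue of universal enveloping algebras.
\newblock {\em Duke Math. J.}, 63:465--516, 1991.

\bibitem[Mas09]{Mas09}
A.~Masuoka.
\newblock Generalized $q$-boson algebras and their integrable modules.
\newblock {\em J. Algebra}, 322:2199--2219, 2009.
\newblock arXiv:0812.4495.

\bibitem[Nak04]{Nak04}
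T.~Nakashima.
\newblock Extremal projectors of $q$-boson algebras.
\newblock {\em Comm. Math. Phys.}, 244:285--296, 2004.
\newblock arXiv:math/0206243.

\bibitem[RS15]{RS15}
D.~Rosso and A.~Savage.
\newblock Twisted Heisenberg doubles.
\newblock {\em Comm. Math. Phys.}, 337:1053--1076, 2015.
\newblock arXiv:1405.7889.

\bibitem[SY15]{SY15}
A.~Savage and O.~Yacobi.
\newblock Categorification and Heisenberg doubles arising from towers of algebras.
\newblock {\em J. Combin. Theory Ser. A}, 129:19--56, 2015.
\newblock arXiv:1309.2513.

\bibitem[Tak71]{Tak71}
M.~Takeuchi.
\newblock Free Hopf algebras generated by coalgebras.
\newblock {\em J. Math. Soc. Japan}, 23:561--582, 1971.

\end{thebibliography}

\end{document}
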